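\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{conjecture}{\textbf{Conjecture}}

\numberwithin{equation}{section}

\newcommand{\indsymbol}{\vcenter{\hbox{\oalign{\noalign{\kern-.3ex}%
  \hfil$\vert$\hfil\cr\noalign{\kern-.7ex}$\smile$\cr\noalign{\kern-.3ex}}}}}
\newcommand{\ind}[1]{\mathrel{\mathop{\indsymbol}\displaylimits_{#1}}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\qftp}{qftp}

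\begin{document}

\title[Stable graphs with large chromatic number: a short proof]
{Infinite Stable Graphs With Large Chromatic Number: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halevi, Kaplan and Shelah proved that a stable graph of chromatic number
greater than $\beth_2(\aleph_0)$ contains all finite subgraphs of some shift
graph $\Sh_n(\omega)$. We give a short proof of their theorem. An explicit
assignment of $\beth_2(\aleph_0)$ colors to the vertices singles out one edge,
and the shift graph is assembled from copies of that edge by independent
amalgamation over models. The argument needs no Ehrenfeucht--Mostowski models,
no order-type graphs and no methods from PCF theory.
\end{abstract}

\maketitle

\section{Introduction}
Write $\chi(G)$ for the chromatic number of a graph $G$, the least number of
colors with which adjacent vertices can be told apart. A classical problem asks
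which finite graphs are forced to appear in $G$ once $\chi(G)$ is uncountable.
Taylor \cite{Taylor} and Erd\H{o}s, Hajnal and Shelah \cite[Problem 2]{EHS}
suggested an answer.

\begin{conjecture}[Strong Taylor's Conjecture]
If $\chi(G)>\aleph_0$ then, for some $n\geq 1$, every finite subgraph of
$\Sh_n(\omega)$ occurs in $G$.
\end{conjecture}

Here $\Sh_n(\omega)$ is the shift graph of Erd\H{o}s and Hajnal \cite{EH}. Its
vertices are the increasing $n$-tuples of natural numbers, and
$(u_0,\dots,u_{n-1})$ is joined to $(u_1,\dots,u_n)$ whenever $u_0<\dots<u_n$.

Hajnal and Komj\'ath \cite{HK} found a counterexample. Halevi, Kaplan and
Shelah showed that much of the conjecture survives for \emph{stable} graphs,
that is, graphs with a stable first order theory. In \cite{HKS1} they obtained
its conclusion for $\omega$-stable graphs with $\chi(G)>\aleph_0$, for
superstable graphs with $\chi(G)>2^{\aleph_0}$, and for graphs with
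$\chi(G)>\beth_2(\aleph_0)=2^{2^{\aleph_0}}$ that are interpretable in a stable
theory in which all types over all sets are stationary. The general case is the
main theorem of \cite{HKS2}, and our purpose is to give it a short proof.

\begin{theorem*}[Corollary \ref{C:main}]
Every stable graph $G$ with $\chi(G)>\beth_2(\aleph_0)$ contains, for some
$n\geq 1$, all finite subgraphs of $\Sh_n(\omega)$.
\end{theorem*}

The proof in \cite{HKS2}, the only earlier one known to us, has three stages. A
saturated extension of $G$ is presented as an infinitary
Ehrenfeucht--Mostowski model. This reduces the problem to graphs on infinite
increasing sequences of ordinals whose edges are given by an order type, and
these order types are then analyzed. The hardest case is settled by a
transfinite construction of a coloring, inspired by PCF theory.

We avoid all three stages by working with a single edge $\{a,b\}$ rather than
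with a presentation of the whole model. The edge is chosen so that the Skolem
hulls of $a$ and $b$ are isomorphic by a map $\sigma$ which can be iterated at
most $n$ times on any point that it moves. The domains of the powers of
$\sigma$ then form a finite chain of models $A_0\subseteq\dots\subseteq A_n$,
with $a\in A_n$. We attach a copy of $A_k$ to each increasing $k$-tuple,
building it over the two copies of $A_{k-1}$ attached to its first $k-1$ and
its last $k-1$ entries. Those two copies meet in a model and are independent
over it, so stationarity is only ever needed over models, where it is
automatic. The outcome is a statement about complete types.

\begin{theorem*}[Theorem \ref{T:types}]
A stable structure in a countable language can be partitioned into at most
$\beth_2(\aleph_0)$ sets with the following property. If $a$ and $b$ lie in the
same set then, for some $n\geq1$, an elementary extension contains elements
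$a_s$, indexed by the vertices of $\Sh_n(\omega)$, such that
\[\tp(a_{(u_0,\dots,u_{n-1})},a_{(u_1,\dots,u_n)})=\tp(a,b)
\quad\text{for all }u_0<\dots<u_n<\omega.\]
\end{theorem*}

Several ingredients come from other papers of Halevi, Kaplan and Shelah. The
closest argument is that of \cite[Lemma 3.1 and Proposition 3.2]{HKS3}. It
introduces the Skolem hulls that we use and shows that they are independent
over their intersections; related expansions by unary functions appear in the
representation theorem of Cohen and Shelah \cite{CS}. In \cite{HKS3} a bound on
the cardinality of the graph is used to make $\sigma$ fix the intersection of
the two hulls. This is the case $n=1$ above, and it yields a clique. Our
coloring develops the argument of \cite[Section 3.2]{HKS1}, where shift graphs
on infinite tuples are colored by passing to germs. The step from homomorphisms
to subgraphs is \cite[Proposition 3.2]{HKS1}. What we add is the amalgamation
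along the domains of the powers of $\sigma$ (Proposition \ref{P:amalgam}),
together with the observation that one coloring, with no bound on the size of
the graph, provides a suitable $\sigma$ (Proposition \ref{P:coloring}).

The borrowed steps are all proved below. Beyond elementary model theory we rely
only on the basic properties of forking, the canonical Ramsey theorem and
compactness for colorings. We do not improve the bound $\beth_2(\aleph_0)$, and
we neither use nor reprove the characterization of stability by infinitary
Ehrenfeucht--Mostowski models in \cite{HKS2}.

Section \ref{S:hulls} sets up the Skolem hulls and Section \ref{S:shift} builds
the shift graph. Section \ref{S:coloring}, which makes no use of stability,
constructs the coloring. The two theorems are deduced in
Section \ref{S:conclusion}.

\section{Preliminaries}
For $W\subseteq\omega$, let $[W]^k$ be the set of strictly increasing sequences
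$s=(s_0,\dots,s_{k-1})$ from $W$, and write $|s|=k$. If $s$ is nonempty, put
\[s^-=(s_0,\dots,s_{k-2}),\qquad s^+=(s_1,\dots,s_{k-1}).\]
A natural number is identified with the set of its predecessors.

\subsection{Stability}
Throughout, $T$ is a complete stable theory in a countable language
$\mathcal{L}$, with monster model $\mathbb{U}$. Parameter sets are small
subsets of $\mathbb{U}$, models are small elementary substructures, and $AB$
abbreviates $A\cup B$. Types, forking and elementary maps refer to
$\mathcal{L}$ unless we say otherwise.

We write $A\ind{C}B$ if no tuple from $A$ satisfies a formula over $BC$ that
forks over $C$. This relation is symmetric in $A$ and $B$ and is equivalent to
$AC\ind{C}BC$. For this and for the following fact see
\cite[Chapters 7 and 8]{TZ} or \cite[Chapter III]{Sh}.

\begin{fact}\label{F:forking}
Independence has the following properties.
\begin{enumerate}
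\item \emph{(Monotonicity)} If $A\ind{C}B$, $C\subseteq C'\subseteq BC$ and
$B'\subseteq BC$, then $A\ind{C'}B'$.
\item \emph{(Transitivity)} If $A\ind{C}B$ and $A'\ind{CA}B$, then
$AA'\ind{C}B$.
\item \emph{(Finite character)} If $C\subseteq B$ and $A\ind{C}B$ fails, there
are finite $A'\subseteq A$ and $B'\subseteq B$ such that $A'\ind{C'}B'$ fails
for every $C'\subseteq C$.
\item \emph{(Local character)} For every element $a$ and set $B$ there is a
countable $C\subseteq B$ with $a\ind{C}B$.
\item \emph{(Extension)} Given $C\subseteq A$ and $B$, every elementary map $f$
on $C$ extends to an elementary map $h$ on $A$ with $h(A)\ind{f(C)}B$.
\item \emph{(Stationarity)} Let $f$ and $g$ be elementary maps on $A$ and $B$
that agree on a model $N\subseteq A\cap B$. If $A\ind{N}B$ and
$f(A)\ind{f(N)}g(B)$, then $f\cup g$ is an elementary map.
\end{enumerate}
\end{fact}

Item (3) holds in this form because a formula that forks over $C$ forks over
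each subset of $C$. In (6), composing with an automorphism we may take $g$ to
be the identity, and the assertion becomes the uniqueness of the nonforking
extension of $\tp(A/N)$ to $B$.

\subsection{Graph theory}
Edge relations are symmetric and irreflexive, subgraphs need not be induced,
and a \emph{homomorphism} is a map that sends edges to edges. In our notation,
for $n\geq 1$ and $W\subseteq\omega$, the graph $\Sh_n(W)$ has vertex set
$[W]^n$ and edges $\{u^-,u^+\}$ for $u\in[W]^{n+1}$.

We use two classical facts. The first is the canonical Ramsey theorem.

\begin{fact}[Erd\H{o}s--Rado \cite{ER}]\label{F:canonical}
For every function $t$ on $[\omega]^n$ there are an infinite
$W\subseteq\omega$ and a set $R\subseteq n$ such that, for $s,s'\in[W]^n$, we
have $t(s)=t(s')$ if and only if $s_i=s'_i$ for all $i\in R$.
\end{fact}

\begin{fact}[de Bruijn--Erd\H{o}s \cite{dBE}, Kat\v{e}tov \cite{Kat}]
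\label{F:three}
For every function $S:Y\to Y$ there is $d:Y\to 3$ such that $d(S(y))\neq d(y)$
whenever $S(y)\neq y$.
\end{fact}

To see the latter, join $y$ to $S(y)$ when they are distinct. A nonempty finite
subgraph has no more edges than vertices, so it has a vertex of degree at
most $2$. By induction all finite subgraphs are $3$-colorable, and by
compactness so is the whole graph.

\section{Skolem hulls and stability}\label{S:hulls}
This section follows \cite[Section 3.1]{HKS3}. We state the independence lemma
for families of sets, since it will be applied twice: to the elements of a
given model here, and to the models that we construct in
Section \ref{S:shift}.

\begin{definition}
Let $I$ be a well-ordered set. Given sets $X_i$ for $i\in I$, write
$X(J)=\bigcup_{j\in J}X_j$ for $J\subseteq I$. We call
$\langle X_i,P(i):i\in I\rangle$ an \emph{independent system} if, for all
$i\in I$,
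\[P(i)\subseteq I_{<i}\quad\text{and}\quad X_i\ind{X(P(i))}X(I_{<i}).\]
A set $J\subseteq I$ is \emph{closed} if $P(j)\subseteq J$ for all $j\in J$.
\end{definition}

\begin{lemma}\label{L:closed}
In an independent system, $X(J)\ind{X(J\cap K)}X(K)$ for all closed $J$
and $K$.
\end{lemma}
\begin{proof}
We use induction on the order type of $J\cup K$, the empty case being trivial.
Initial segments of closed sets are closed. So if $J\cup K$ has no last
element, the claim follows by finite character from the induction hypothesis
for $J\cap I_{<i}$ and $K\cap I_{<i}$, where $i\in J\cup K$.

Otherwise let $m=\max(J\cup K)$. By symmetry assume $m\in J$. Put $L=J\cap K$,
and let $J',K',L'$ be the sets $J,K,L$ with $m$ removed. Then
\[X(J')\ind{X(L')}X(K')\qquad\text{and}\qquad X_m\ind{X(J')}X(K').\]
The first holds by induction. The second holds by monotonicity, because
$P(m)\subseteq J'$ and $J'\cup K'\subseteq I_{<m}$. Transitivity gives
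$X(J)\ind{X(L')}X(K')$. As $L'\subseteq L\subseteq J$, we may enlarge the base
to $X(L)$. Since $K=K'\cup L$, this is the claim.
\end{proof}

\begin{proposition}\label{P:hulls}
Every model $M$ of $T$ has an expansion $M^*$, in a countable language with a
constant symbol, such that any two substructures $A,B$ of $M^*$ are elementary
$\mathcal{L}$-substructures of $M$ and satisfy $A\ind{A\cap B}B$.
\end{proposition}
\begin{proof}
Well-order $M$. For $m\in M$, local character gives a countable
$P(m)\subseteq M_{<m}$ with $m\ind{P(m)}M_{<m}$. Thus
$\langle\{m\},P(m):m\in M\rangle$ is an independent system. Expand $M$ by a
constant, by Skolem functions for all $\mathcal{L}$-formulas, and by unary
functions $F_j$ such that $P(m)\subseteq\{F_j(m):j<\omega\}$ for all $m$. A
substructure of the expansion is elementary in $M$ by the Tarski--Vaught test.
It is also closed, so Lemma \ref{L:closed} applies.
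\end{proof}

\section{Shift graphs from bounded isomorphisms}\label{S:shift}
We first obtain a homomorphic image of a shift graph from one isomorphism
between substructures, and then turn homomorphisms into embeddings.

\subsection{Amalgamating along an isomorphism}
\begin{definition}\label{D:bounded}
Let $\sigma:A\to B$ be an isomorphism between substructures of some structure.
Its powers are taken as partial maps: $\sigma^0$ is the identity of the whole
structure, and $x\in\dom(\sigma^{k+1})$ when $x,\sigma(x),\dots,\sigma^k(x)$
all belong to $A$. For $n\geq1$, we say that $\sigma$ is \emph{$n$-bounded} if
it fixes every point of $\dom(\sigma^{n+1})$. It is \emph{bounded} if it is
$n$-bounded for some $n\geq 1$.
\end{definition}

\begin{example}
In a pure set, let $u_0,\dots,u_n$ be distinct and let $\sigma(u_i)=u_{i+1}$
for $i<n$. Then $\dom(\sigma^{n+1-k})=\{u_0,\dots,u_{k-1}\}$ for $k\leq n$, so
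$\sigma$ is $n$-bounded. The next proof treats an arbitrary $n$-bounded
isomorphism in the same way, with models in place of these finite sets.
\end{example}

\begin{proposition}\label{P:amalgam}
Let $M^*$ be as in Proposition \ref{P:hulls}, let $\sigma:A\to B$ be an
$n$-bounded isomorphism between substructures of $M^*$, and let $a\in A$. Then
there are $a_s\in\mathbb{U}$, for $s\in[\omega]^n$, such that
\[\tp(a_{u^-},a_{u^+})=\tp(a,\sigma(a))\quad\text{for all }
u\in[\omega]^{n+1}.\]
\end{proposition}
\begin{proof}
Since $A,B\prec M$, the map $\sigma$ is elementary. For $k\leq n+1$ let
$A_k=\dom(\sigma^{n+1-k})$. Thus
\[A_0\subseteq\dots\subseteq A_n=A\subseteq A_{n+1}=M,\]
and $\sigma$ is the identity on $A_0$. For $k\leq n$ let
$B_k=\sigma(A_k)=A_{k+1}\cap B$, so that $A_k\cup B_k\subseteq A_{k+1}$. As
$A_k=\sigma^{-1}(A_{k+1}\cap B)$, downward induction shows that all the $A_k$
and $B_k$ are substructures of $M^*$, and hence models. For $1\leq k\leq n$ we
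have $A_k\cap B_k=A_k\cap B=B_{k-1}$, so Proposition \ref{P:hulls} gives
\begin{equation}\label{E:source}
A_k\ind{B_{k-1}}B_k.
\end{equation}

Well-order $I=\bigcup_{k\leq n+1}[\omega]^k$ so that shorter sequences come
first. By recursion on $s\in I$ we choose elementary maps
$h_s:A_{|s|}\to\mathbb{U}$, with images $X_s$. The map $h_\emptyset$ is the
identity on $A_0$, and for $|s|=k+1$ we require
\begin{itemize}
\item[(i)] $h_s(x)=h_{s^-}(x)$ and $h_s(\sigma(x))=h_{s^+}(x)$ for all
$x\in A_k$;
\item[(ii)] $X_s\ind{X_{s^-}X_{s^+}}X(I_{<s})$.
\end{itemize}
This suffices. Indeed, put $a_s=h_s(a)$ for $s\in[\omega]^n$. If
$u\in[\omega]^{n+1}$ then, by (i), the elementary map $h_u$ sends
$(a,\sigma(a))$ to $(a_{u^-},a_{u^+})$.

Suppose that $|s|=k+1$ and that $h_t$ has been chosen for all $t<s$.
Condition (i) asks that $h_s$ extend both of the elementary maps
\[f=h_{s^-}:A_k\to X_{s^-}\qquad\text{and}\qquad
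g=h_{s^+}\circ\sigma^{-1}:B_k\to X_{s^+}.\]
It is enough to show that $f\cup g$ is an elementary map, for then
Fact \ref{F:forking}(5) extends it to a map on $A_{k+1}$ satisfying (ii).

If $k=0$, both $f$ and $g$ are the identity on $A_0=B_0$. So let $k\geq1$, and
let $r=(s^-)^+=(s^+)^-$. For $x\in A_{k-1}$, condition (i) for $s^-$ and for
$s^+$ gives
\[f(\sigma(x))=h_r(x)=h_{s^+}(x)=g(\sigma(x)).\]
Hence $f$ and $g$ agree on the model $B_{k-1}$ and map it onto $X_r$.

By (ii), the sets $X_t$ for $t<s$ form an independent system, with
$P(\emptyset)=\emptyset$ and $P(t)=\{t^-,t^+\}$ otherwise. Let $J_t$ be the set
of all blocks of consecutive entries of $t$, including $t$ and the empty
sequence. It is closed, and $X(J_t)=X_t$ by (i). A block of $s$ that omits both
its first and its last entry is a block of $r$, so $J_{s^-}\cap J_{s^+}=J_r$.
Lemma \ref{L:closed} therefore gives
\begin{equation}\label{E:target}
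X_{s^-}\ind{X_r}X_{s^+}.
\end{equation}
By \eqref{E:source}, \eqref{E:target} and stationarity, $f\cup g$ is
elementary.
\end{proof}

\subsection{Embedding a shift graph}
The next lemma is a form of \cite[Proposition 3.2]{HKS1}. As there, the tool is
the canonical Ramsey theorem. Taking $n$ minimal lets us deal with just one
coordinate.

\begin{lemma}\label{L:embed}
Let $H$ be an $\aleph_1$-saturated graph, and suppose that $n\geq1$ is least
such that there is a homomorphism $t:\Sh_n(\omega)\to H$. Then $H$ has a
subgraph isomorphic to $\Sh_n(\omega)$.
\end{lemma}
\begin{proof}
Apply Fact \ref{F:canonical} to $t$. After renumbering, $W=\omega$. If $R=n$
then $t$ is injective and we are done. Suppose instead that $i\in n\setminus R$,
so that $t$ does not depend on coordinate $i$. Since $H$ has no loops, $t$ is
not constant, and so $n\geq2$.

Fix $m<\omega$ and write $\hat x=m+1+x$. For $s\in[m]^{n-1}$ define
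\[t'(s)=t(s_0,\dots,s_{i-1},m,\hat s_i,\dots,\hat s_{n-2}).\]
Given $u\in[m]^n$, let
$w=(u_0,\dots,u_i,\hat u_i,\dots,\hat u_{n-1})\in[\omega]^{n+1}$. Deleting
coordinate $i$ from $w^-$ and from $w^+$ leaves, respectively,
\[(u_0,\dots,u_{i-1},\hat u_i,\dots,\hat u_{n-2})\quad\text{and}\quad
(u_1,\dots,u_i,\hat u_{i+1},\dots,\hat u_{n-1}).\]
Hence $t'(u^-)=t(w^-)$ and $t'(u^+)=t(w^+)$, and these vertices are adjacent.
So $\Sh_{n-1}(m)$ has a homomorphism to $H$ for every $m$. By saturation so
does $\Sh_{n-1}(\omega)$, contrary to the choice of $n$.
\end{proof}

\section{Coloring generated substructures}\label{S:coloring}
It remains to find a bounded isomorphism. This can be done in any structure. We
write $\langle a\rangle$ for the substructure generated by $a$.

\begin{proposition}\label{P:coloring}
Let $N$ be a structure in a countable language. There is a function $c$ on $N$,
with at most $\beth_2(\aleph_0)$ values, such that whenever $c(a)=c(b)$ there
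is a bounded isomorphism $\sigma:\langle a\rangle\to\langle b\rangle$ with
$\sigma(a)=b$.
\end{proposition}
\begin{proof}
Let $Q$ be the quotient of $N^\omega$ by eventual equality, let $Y=Q^\omega$,
and let $S:Y\to Y$ be the shift, $S(y)(k)=y(k+1)$. Fix $d:Y\to3$ as in
Fact \ref{F:three}. Let $\mathcal{T}$ be the set of all arrays
$\tau=\langle\tau_{k,n}:k,n<\omega\rangle$ of terms in one variable. For
$\tau\in\mathcal{T}$ and $a\in N$, define $y_\tau(a)\in Y$ by letting
$y_\tau(a)(k)$ be the class of $\langle\tau_{k,n}(a):n<\omega\rangle$. Set
\[c(a)=\bigl(\qftp(a),\ \langle d(y_\tau(a)):\tau\in\mathcal{T}\rangle\bigr),\]
where $\qftp(a)$ is the quantifier-free type of $a$ in the language of $N$.
Since $|\mathcal{T}|\leq2^{\aleph_0}$, the number of values is at most
$2^{\aleph_0}\cdot3^{2^{\aleph_0}}=\beth_2(\aleph_0)$.

Assume $c(a)=c(b)$. As $\qftp(a)=\qftp(b)$, there is an isomorphism
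$\sigma:\langle a\rangle\to\langle b\rangle$ with $\sigma(a)=b$. Suppose it is
not bounded. For each $n<\omega$ choose $x_n\in\dom(\sigma^{n+1})$ with
$\sigma(x_n)\neq x_n$. For $k\leq n$ the element $\sigma^k(x_n)$ lies in
$\langle a\rangle$, so it equals $\tau_{k,n}(a)$ for some term $\tau_{k,n}$.
For $k>n$ let $\tau_{k,n}$ be any term. Whenever $n>k$,
\[\tau_{k,n}(b)=\sigma(\tau_{k,n}(a))=\sigma^{k+1}(x_n)=\tau_{k+1,n}(a),\]
and therefore $y_\tau(b)=S(y_\tau(a))$. Moreover
$\tau_{0,n}(b)=\sigma(x_n)\neq x_n=\tau_{0,n}(a)$ for all $n$, so
$y_\tau(b)\neq y_\tau(a)$. By the choice of $d$ we get
$d(y_\tau(b))\neq d(y_\tau(a))$, which contradicts $c(a)=c(b)$.
\end{proof}

\section{Conclusion: stable graphs}\label{S:conclusion}

\begin{theorem}\label{T:types}
Let $M$ be a model of a complete stable theory in a countable language. There
is a function $c$ on $M$, with at most $\beth_2(\aleph_0)$ values, such that
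whenever $c(a)=c(b)$ there are $n\geq1$ and elements $a_s\in\mathbb{U}$, for
$s\in[\omega]^n$, with $\tp(a_{u^-},a_{u^+})=\tp(a,b)$ for all
$u\in[\omega]^{n+1}$.
\end{theorem}
\begin{proof}
Take $M^*$ from Proposition \ref{P:hulls}, and take $c$ from
Proposition \ref{P:coloring} with $N=M^*$. If $c(a)=c(b)$ then a bounded
isomorphism between substructures of $M^*$ sends $a$ to $b$, and
Proposition \ref{P:amalgam} applies.
\end{proof}

\begin{corollary}[Halevi--Kaplan--Shelah \cite{HKS2}]\label{C:main}
Every stable graph $G$ with $\chi(G)>\beth_2(\aleph_0)$ contains, for some
$n\geq 1$, all finite subgraphs of $\Sh_n(\omega)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{T:types} to $M=G$, in the language of graphs. Since
$\chi(G)>\beth_2(\aleph_0)$, there are adjacent vertices $a,b$ with
$c(a)=c(b)$. The resulting map $s\mapsto a_s$ is a homomorphism from a shift
graph on $\omega$ to $\mathbb{U}$. By Lemma \ref{L:embed}, $\mathbb{U}$ has a
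subgraph isomorphic to some $\Sh_n(\omega)$. Containing a given finite graph is
a first order property and $G\prec\mathbb{U}$, so every finite subgraph of
$\Sh_n(\omega)$ occurs in $G$.
\end{proof}

\begin{thebibliography}{HKS25}

\bibitem[BE51]{dBE}
N.~G. de Bruijn and P.~Erd\H{o}s,
\emph{A colour problem for infinite graphs and a problem in the theory of
relations}, Nederl. Akad. Wetensch. Proc. Ser. A \textbf{54} (1951), 371--373.

\bibitem[CS16]{CS}
M.~Cohen and S.~Shelah,
\emph{Stable theories and representation over sets},
MLQ Math. Log. Q. \textbf{62} (2016), 140--154.

\bibitem[EH68]{EH}
P.~Erd\H{o}s and A.~Hajnal,
\emph{On chromatic number of infinite graphs},
Theory of Graphs (Tihany, 1966), Academic Press, 1968, 83--98.

\bibitem[EHS74]{EHS}
P.~Erd\H{o}s, A.~Hajnal and S.~Shelah,
\emph{On some general properties of chromatic numbers},
Topics in Topology (Keszthely, 1972), North-Holland, 1974, 243--255.

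\bibitem[ER50]{ER}
P.~Erd\H{o}s and R.~Rado,
\emph{A combinatorial theorem},
J. London Math. Soc. \textbf{25} (1950), 249--255.

\bibitem[HK84]{HK}
A.~Hajnal and P.~Komj\'ath,
\emph{What must and what need not be contained in a graph of uncountable
chromatic number?}, Combinatorica \textbf{4} (1984), 47--52.

\bibitem[HKS22]{HKS1}
Y.~Halevi, I.~Kaplan and S.~Shelah,
\emph{Infinite stable graphs with large chromatic number},
Trans. Amer. Math. Soc. \textbf{375} (2022), 1767--1799.
Numbering as in arXiv:2007.12139.

\bibitem[HKS24]{HKS2}
Y.~Halevi, I.~Kaplan and S.~Shelah,
\emph{Infinite stable graphs with large chromatic number II},
J. Eur. Math. Soc. \textbf{26} (2024), 4585--4614. arXiv:2103.13931.

\bibitem[HKS25]{HKS3}
Y.~Halevi, I.~Kaplan and S.~Shelah,
\emph{Infinite cliques in simple and stable graphs},
Model Theory \textbf{4} (2025), 231--249.
Numbering as in arXiv:2408.05605.

\bibitem[Kat67]{Kat}
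M.~Kat\v{e}tov,
\emph{A theorem on mappings},
Comment. Math. Univ. Carolinae \textbf{8} (1967), 431--433.

\bibitem[She90]{Sh}
S.~Shelah,
\emph{Classification Theory and the Number of Non-Isomorphic Models},
second edition, North-Holland, 1990.

\bibitem[Tay70]{Taylor}
W.~Taylor,
\emph{Problem 43}, Combinatorial Structures and their Applications
(Calgary, 1969), Gordon and Breach, 1970, 508.

\bibitem[TZ12]{TZ}
K.~Tent and M.~Ziegler,
\emph{A Course in Model Theory},
Lecture Notes in Logic 40, Cambridge University Press, 2012.

\end{thebibliography}

\end{document}
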